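\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\lm}{\lambda}
\newcommand{\kp}{\kappa}

\begin{document}
\title{Completely Solvable Inflationary Models\\ and Their Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general spatially flat solution of the Einstein--scalar equations is obtained in closed form for a family of analytic potentials with an inflationary plateau and a Minkowski minimum. One pair of formulas covers inflation, its end and all the later oscillations, for arbitrary initial data. Every expanding solution becomes matter dominated, and the slow-roll solution has bounded curvature for $-\infty<t<\infty$. It is then proved that completely solvable potentials are dense. On a compact field interval, every positive potential of nonzero slope and every nonnegative underdamped single well can be approximated, with any finite number of derivatives, by analytic potentials whose general solution is given by elementary first integrals.
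\end{abstract}

\section*{I. Introduction}

Inflation was proposed as an explanation of the flatness and homogeneity of the Universe [1,2]. In its simplest form a scalar field descends a nearly flat potential and then oscillates about a quadratic minimum, where it acts on average as dust [3,4]. These two stages are normally treated by different approximations, neither of which holds in between.

Exact treatments are of two kinds. In the first, one prescribes a trajectory and reconstructs a potential that supports it [5,6]. Kuiroukidis and Papadopoulos [7] obtained in this way solutions that are regular for $t\geq0$ and pass smoothly from inflation to deceleration. They also reported a matter dominated limit. Their equation of state, however, tends to that of stiff matter, and restoring a factor $2$ lost between their Eqs.~(17) and (20) gives $a\propto t^{1/3}$. Recent constructions of this kind fit the observations [8,9], but the method supplies only one trajectory for each potential.

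In the second kind one asks for the {\it general} solution. Fr\'e, Sagnotti and Sorin [10] found nine integrable families and a list of sporadic potentials, including a model with a graceful exit. Sokolov and Sorin [11] classified the integrals of first and second degree in the momenta and found new cubic ones; see also [12]. Some of these potentials have a quadratic Minkowski minimum between exponential walls [11,13], and others have a plateau. We know of none that has both. Moreover, these lists depend on finitely many parameters, so they cannot approximate an arbitrary potential.

We remove both restrictions. In section II we solve a plateau model with a Minkowski minimum for all initial data. In section III we prove that solvable potentials are dense. Section IV gives the quantitative consequences.

\section*{II. A Solvable Plateau in FLRW Models}

This section fixes the notation and presents the explicit model. For the metric $ds^2=-dt^2+a^2(t)\,d{\bf x}^2$ and $H=\dot a/a$, the field equations are
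\be
H^2=\frac{8\pi G}{3}\Big(\frac{\dot\phi^2}{2}+V\Big),\qquad
\ddot\phi+3H\dot\phi+\frac{dV}{d\phi}=0 .
\ee
With an arbitrary mass scale $M$ we put
\[
x=\sqrt{12\pi G}\,\phi,\quad \tau=3Mt,\quad h=\frac HM,\quad
U=\frac{8\pi GV}{3M^2},\quad p=-\frac{dx}{d\tau}.
\]
Writing derivatives as subscripts, we have
\be\label{sys}
h^2=p^2+U,\quad \frac{dp}{d\tau}=-hp+\frac{U_x}{2},\quad
\frac{dh}{d\tau}=-p^2,\quad \frac{d\ln a^3}{d\tau}=h .
\ee
We consider $U\geq0$ and $h>0$; contracting solutions follow by time reversal. Inflation means $\epsilon\equiv-\dot H/H^2=3p^2/h^2<1$. The nonnegative variables $u=e^{-x}(h+p)$ and $v=e^{x}(h-p)$ satisfy $uv=U$ and
\be\label{uv}
\frac{du}{d\tau}=\frac{e^{-x}U_x}{2},\qquad
\frac{dv}{d\tau}=-\frac{e^{x}U_x}{2},\qquad
\frac{dx}{d\tau}=\frac{e^{-x}v-e^xu}{2}.
\ee
With $\lm\equiv e^{2x}U$ one has $p/h=(\lm-v^2)/(\lm+v^2)$.

\medskip\noindent{\it The potential.}
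Fix $\kp\geq1$, let $k=2\kp/\sqrt\pi$, and define functions of a parameter $s$ by
\be
E=1+\kp\erf s,\qquad F=(1+2s^2)E+sE',\qquad D=2E-F .
\ee
The ansatz for the potential is
\be\label{pot}
U=\frac{s^2}{F},\qquad e^{2x}=\frac{F^2}{D},
\ee
on the largest interval $(s_-,s_+)\ni0$ where $F,D>0$. From $E'=ke^{-s^2}$ we get
\begin{gather}
F'=4sE+2E',\quad F''=4E,\quad D=F-sF',\quad D'=-4sE,\label{id}\\
U_s=\frac{2sE}{F^2},\qquad x_s=\frac{F'}{F}+\frac{2sE}{D}.\label{xs}
\end{gather}

We first check that Eq.~(\ref{pot}) defines an analytic potential on the whole real line. For $s\geq0$ clearly $x_s>0$, and $D$ decreases to a simple zero at a finite $s_+$, where $x\to+\infty$. For $s<0$ write
\[
F=\kp F_1-(\kp-1)(1+2s^2),\qquad
F_1=\frac{4}{\sqrt\pi}\int_0^\infty y^2e^{-(y-s)^2}dy .
\]
The increasing function $F_1$ is a convolution of log-concave functions and hence is log-concave [14]. Therefore $F'\geq\kp F_1'>0$, and on $(s_-,0)$
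\[
FF''\leq\kp^2F_1F_1''\leq\kp^2F_1'^2\leq F'^2 .
\]
Since $D>|s|F'$, it follows that $x_s>F'/F-F''/(2F')>0$. As $s\to s_-$, which is $-\infty$ if $\kp=1$, we have $F\to0$. Hence $e^{2x}\leq F\to0$ and $U\to\infty$.

Thus $x(s)$ is an analytic diffeomorphism onto $\mathbb R$. Since $2E=F+D>0$, the only critical point of $U$ is $x=0$. Expansion at $s=0$ and $s=s_+$ gives
\be\label{shape}
U=\frac{x^2}{4k^2}+O(x^3),\qquad
U=U_\infty-\tfrac12e^{-2x}+O(e^{-4x})\quad(x\to+\infty),
\ee
with $U_\infty=s_+^2/F(s_+)$. The potential has a wall on one side, a Minkowski minimum of mass $3M/(2k)$, and a plateau on the other side.

\medskip\noindent{\it The general solution.}
Because $s^2=(Fu)v$, we can introduce an amplitude $\ell=v+Fu>0$ and a phase $\psi$ by
\be\label{polar}
v=\ell\cos^2\psi,\qquad Fu=\ell\sin^2\psi,\qquad s=\ell\sin\psi\cos\psi .
\ee
We also need the entire function
\be
W(s,v)=v\int_0^s\frac{1-e^{-v^2-y^2}}{v^2+y^2}\,dy .
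\ee
For $v>0$ it equals $\arctan(s/v)-2\pi T(\sqrt2\,v,s/v)$, where $T$ is Owen's function [15]. {\it Every expanding solution is given, with constants $C$ and $a_0$, by}
\begin{gather}
\frac{E\,e^{-v^2}}{\ell}+\sqrt\pi\erf v+kW(s,v)=k\psi+C,\label{sol1}\\
a^3=a_0^3\,\frac{F\sqrt D\,e^{-v^2}}{\ell^2},\label{sol2}
\end{gather}
{\it and cosmic time is $\tau=2\int e^xx_s\,d\psi$.}

To prove this, use the time $d\sigma=e^{-x}d\tau/(2x_s)$. Eq.~(\ref{uv}) becomes
\be\label{sig}
s_\sigma=v-\frac{F^2u}{D},\qquad v_\sigma=-\frac{2sE}{D},\qquad
u_\sigma=\frac{2sE}{F^2}.
\ee
Then $vs_\sigma-sv_\sigma=v^2+s^2$, so that $d\psi=d\sigma$. Next, using $F^2u^2=Fu\ell-s^2$,
\[
\ell_\sigma=\frac{s(2E+sF')}{F}+\frac{s(sF'-2E)}{D}-\frac{FF'u}{D}\,\ell
=-\frac{FF'u}{D}\,\ell ,
\]
because $2E=F+D$ and $sF'=F-D$. The logarithmic derivative of the right side of Eq.~(\ref{sol2}) is therefore
\[
\Big(\frac{F'}{F}-\frac{2sE}{D}\Big)\Big(v-\frac{F^2u}{D}\Big)
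+\frac{4sEv}{D}+\frac{2FF'u}{D}
=x_s\Big(v+\frac{F^2u}{D}\Big)=h\,\frac{d\tau}{d\sigma},
\]
which proves Eq.~(\ref{sol2}). Similarly, the identity $EF'-E'F=4sE^2+E'D$ gives
\[
\frac{d}{d\sigma}\frac{Ee^{-v^2}}{\ell}
=e^{-v^2}\Big(E'+\frac{4sE^2}{D}\Big)
=ke^{-s^2-v^2}-2Ee^{-v^2}v_\sigma .
\]
The substitution $y=v\tan\chi$ in $W$ shows that
\be\label{dW}
dW=(1-e^{-s^2-v^2})\,d\psi+\sqrt\pi\,\erf(s)\,e^{-v^2}dv .
\ee
Adding these contributions, the left side of Eq.~(\ref{sol1}) has derivative $k$, as claimed. At fixed $\psi$ its derivative with respect to $\ell$ is $-De^{-v^2}/\ell^2<0$. Hence Eq.~(\ref{sol1}) determines $\ell(\psi)$ uniquely and analytically, also at the turning points of the field.

\medskip\noindent{\it The matter era.}
{\it Every expanding solution oscillates infinitely often and satisfies}
\be\label{dust}
a(t)\sim{\rm const}\cdot t^{2/3},\qquad Ht\to\tfrac23\qquad(t\to\infty).
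\ee
Indeed $h$ decreases, so $p$ is bounded and $x$ is bounded below. While $x\geq1$ and $x_\tau>0$ we have $x_{\tau\tau}<-\sqrt{U(1)}\,x_\tau$, so $x$ is bounded above too. By LaSalle's principle the limit set is an invariant subset of $p=0$, and so it is the point $x=p=0$. Thus $s,v,\ell\to0$ and $\psi\sim\tau/(4k)$. Eq.~(\ref{sol1}) gives $\ell\sim4/\tau$. Then $h\sim\ell/2$ and Eq.~(\ref{sol2}) give Eq.~(\ref{dust}), in agreement with the general asymptotic theory [3,4].

\medskip\noindent{\it The nonsingular solution.}
{\it The solution with $C=\sqrt\pi$ on the branch $0<\psi<\pi/2$ exists for all real $t$, tends to de Sitter expansion as $t\to-\infty$, and has bounded curvature.}

To see this, fix $0<s<s_+$ and regard $C$ in Eq.~(\ref{sol1}) as a function of $v$, with $\psi=\arctan(s/v)$. Since $\lm=s^2F/D$, Eq.~(\ref{dW}) gives
\[
\frac{\partial C}{\partial v}=\frac{D(\lm-v^2)e^{-v^2}}{(s^2+v^2)^2},\qquad
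C|_{v\to0}=-\frac{k\pi}{2},\qquad C|_{v\to\infty}=\sqrt\pi .
\]
So $C=\sqrt\pi$ has exactly one root $v(s)$, and $v^2<\lm$. These roots form an orbit that descends from $x=+\infty$. On it
\[
\int_v^\infty\frac{(y^2-\lm)e^{-y^2}}{(s^2+y^2)^2}\,dy=0 .
\]
Putting $y^2=v^2+\xi$, this says that $\theta\equiv\lm-v^2$ is the mean of $\xi>0$ with weight $e^{-\xi}(v^2+\xi)^{-1/2}(v^2+s^2+\xi)^{-2}$. The weight is $e^{-\xi}$ times a decreasing function, so
\be\label{eps}
\epsilon=\frac{3\theta^2}{(2\lm-\theta)^2},\qquad 0<\theta<1 .
\ee
As $x\to\infty$ we have $\lm,v\to\infty$, and $\theta\to1$ by dominated convergence. Hence $p\to0$, the descent takes infinite time, and $h^2\to U_\infty$ in the past. For all $t$ it follows that $0<H^2<M^2U_\infty$ and $|\dot H|\leq3H^2$, which bounds every scalar polynomial in the Riemann tensor. Inflation ends smoothly before the first passage through $x=0$, where $\epsilon=3$.

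\section*{III. Generalization to Arbitrary Wells and Slopes}

We now show that solvability does not depend on the special shape (\ref{pot}). Let $U>0$. Then $x$ and $z=v^2>0$ are analytic coordinates on the phase plane, and Eq.~(\ref{uv}) gives
\be\label{loew}
\frac{dz}{dx}=w(x,z)\equiv-\frac{b\,z}{z-\lm},\qquad
b=2e^{2x}U_x,\quad \lm=e^{2x}U .
\ee
The reduction to an Abel equation is well known [16]. What we use is that, for complex $z$, Eq.~(\ref{loew}) is a form of Loewner's equation [17]. We look for first integrals of the classical Darboux types
\be\label{types}
\begin{aligned}
{\rm(A)}\quad I&=P(x,z),\\
{\rm(B)}\quad I&=P(x,z)+\beta\ln\big(z-z_+(x)\big)+\bar\beta\ln\big(z-z_-(x)\big).
\end{aligned}
\ee
Here $P$ is a nonconstant real polynomial in $z$, $\beta$ is a constant, $z_-=\bar z_+$, and the dependence on $x$ is analytic.

\medskip\noindent{\bf Theorem.} {\it Let $U_*$ be of class $C^n$, $n\geq2$, on a compact interval. Suppose that either
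\begin{itemize}
\item[\rm(A)] $U_*>0$ and $dU_*/dx>0$, or
\item[\rm(B)] $0$ is an interior point, $x\,dU_*/dx>0$ for $x\neq0$, and $2\,d^2U_*/dx^2>U_*\geq0$ at $x=0$.
\end{itemize}
Then $U_*$ is a limit in $C^n$ of positive analytic potentials that have a first integral of type {\rm(A)} or {\rm(B)}, respectively. These potentials have a second integral, involving the scale factor, which is polynomial in the momenta in case {\rm(A)} and rational in case {\rm(B)}. In case {\rm(A)} they are algebraic functions of $e^{2x}$.}

\medskip
Decreasing potentials are covered by $x\to-x$. The last condition in (B) says that small oscillations are underdamped, and it holds at every quadratic Minkowski minimum.

The idea is to replace a local first integral on the line $x=0$ by an elementary function, and then to adjust the potential so that it stays elementary for all $x$. The rule for the adjustment, Eq.~(\ref{rule}), is modelled on the transformation law of Loewner chains under conformal maps [18]. Loewner flows with finitely many parameters are familiar from dispersionless hierarchies [19] and from the real loci of rational functions [20].

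\medskip\noindent{\it Step 1. Preparation.}
We first replace $U_*$ by a nearby polynomial $U$, and work on a slightly larger compact interval $X$. In case (A) we keep $U,U_x>0$ and shift $x$ so that $X=[0,x_+]$; the shift only rescales $z$. In case (B) we can arrange that $U(0)>0$ and $U_x=xq(x)$, with $q>0$ on the original interval. Approximating $\sqrt q$ there by a polynomial, squaring, and adding a small constant, we can make $q>0$ on all of $\mathbb R$. Write $\lm_0=\lm(0)$.

Let $f^x(z)$ be the solution of Eq.~(\ref{loew}) with $f^0(z)=z$. For $x\neq0$ the function $b$ has the sign of $x$, and
\be\label{im}
\frac{d\,{\rm Im}\,z}{dx}=\frac{b\lm\,{\rm Im}\,z}{|z-\lm|^2}.
\ee
Hence $|{\rm Im}\,z|$ does not decrease as $|x|$ grows. Since $w$ is bounded away from its pole, nonreal solutions starting at $x=0$ exist on all of $X$.

\medskip\noindent{\it Step 2. A local first integral.}
We construct a compact interval $J\subset(0,\infty)$ containing $\lm_0$, such that $f^x(z)$ exists on $X$ for every $z\notin J$, together with a first integral $I^0$ near $\{0\}\times J$.

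In case (A) the flow (\ref{sys}) crosses $p=0$ transversally and in one direction only. The orbit through a turning point $x_T\in X$ descends to $x=0$ in both directions of time. As $x_T$ ranges over $X$, the arrival values of $z$ fill a compact interval $J$. Real solutions starting outside $J$ never meet the pole $z=\lm$, since that is a turning point. By transversality, $I^0=x_T$ is an analytic first integral near $\{0\}\times J$ with nonzero differential. On $x=0$ it equals $p^2/U_x(0)+O(p^3)$ near $z=\lm_0$, and it is positive elsewhere on $J$.

In case (B) note that $z=0$ is a solution. Real initial values that are negative, close to zero or very large therefore never meet the pole on $X$. Let $J$ contain all the remaining ones. The equilibrium $x=p=0$ has exponents $\nu,\bar\nu$ given by
\[
\nu^2+\sqrt{U(0)}\,\nu+\tfrac12U_{xx}(0)=0,
\]
so it is a stable focus. By Poincar\'e's theorem [21], an analytic planar vector field is analytically linearizable near such a point. Thus there is a complex-valued, real-analytic local coordinate $Y$ with $dY/d\tau=\nu Y$. The function $h$ is proper and decreasing, so every orbit tends to the focus. The flow then extends $Y$ to an analytic local diffeomorphism of the whole phase plane, vanishing only at the focus. We take
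\be
I^0=\beta\ln Y+\bar\beta\ln\bar Y,\qquad
\beta=\frac{\bar\nu}{\bar\nu-\nu},\qquad \beta+\bar\beta=1 .
\ee
Both $Y$ and $\bar Y$ extend holomorphically to a complex neighbourhood of $\{0\}\times J$.

We can now write $I^0(0,z)=\chi^2$ in case (A) and $I^0(0,z)=\ln\chi$ in case (B), where
\[
\chi(z)=(z-\lm_0)e^{L(z)}
\]
and $L$ is real and analytic on $J$. For $z\neq\lm_0$ the flow is transverse to $x=0$ and $dI^0\neq0$, so $\chi_z\neq0$. Hence $\chi_z>0$ throughout $J$. Choose a thin convex neighbourhood $\Omega$ of $J$, symmetric about the real axis, on whose closure $L$ is holomorphic and ${\rm Re}\,\chi_z>0$. Choose also a symmetric closed ellipse $\Delta\subset\Omega$, with boundary $\Gamma$, containing $J$ in its interior.

By Runge's theorem there are real polynomials $S$ converging uniformly on $\Omega$ to $e^{2L}$ in case (A), and to $L$ in case (B). Put
\be\label{R}
\begin{aligned}
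{\rm(A)}\quad R&=(z-\lm_0)^2S,&\qquad \tilde\chi&=(z-\lm_0)\sqrt S,\\
{\rm(B)}\quad R&=\ln(z-\lm_0)+S,&\tilde\chi&=(z-\lm_0)e^{S}.
\end{aligned}
\ee
For a close enough approximation, $\Phi=\tilde\chi^{-1}\circ\chi$ is real on the real axis and univalent on a fixed neighbourhood of $\Delta$. It converges there to the identity, and
\be\label{match}
\Phi(\lm_0)=\lm_0,\qquad R\circ\Phi=I^0(0,\cdot).
\ee
After a small change of $S$ we may assume that $S$ is nonconstant and that the zeros of $R_z$ other than $\lm_0$ are simple and nonzero. They lie outside $\Phi(\Delta)$.

\medskip\noindent{\it Step 3. The new potential.}
For a continuous function $g$ on $\Gamma$ define
\be\label{gam}
\gamma_j=\frac{1}{2\pi i}\oint_\Gamma
\frac{g(\zeta)\,\partial_\zeta f^x(\zeta)\,d\zeta}{\big(f^x(\zeta)-\lm(x)\big)^{j+1}},
\qquad j=0,1,
\ee
and
\be\label{rule}
\tilde\lm=\gamma_0,\qquad \tilde b=b\,\lm\,\gamma_1^2/\gamma_0 .
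\ee
Consider the ordinary differential equation
\be\label{ban}
\frac{dg}{dx}=-\frac{\tilde b\,g}{g-\tilde\lm},\qquad g|_{x=0}=\Phi,
\ee
in the Banach space $C(\Gamma)$. If $\Phi$ is the identity, it is solved on $X$ by $g=f^x$. Indeed, the curve $f^x(\Gamma)$ never meets $\lm(x)$, so it winds once around it, and $\gamma_0=\lm$, $\gamma_1=1$.

Near this solution the right side of Eq.~(\ref{ban}) is holomorphic in $(x,g)$, and it does not depend on $S$. We may therefore use continuous dependence on initial data. For $\Phi$ close to the identity the solution exists on a fixed complex neighbourhood of $X$, and there $\tilde\lm\to\lm$ and $\tilde b\to b$ uniformly. For real $x$ the $\gamma_j$ are real, by symmetry and uniqueness. So $\tilde\lm>0$, and $\tilde b$ has the sign of $b$. Define
\be\label{new}
\tilde U=U(0)\exp\int_0^x\frac{\tilde b}{2\tilde\lm}\,dx,\qquad
\tilde x=\frac12\ln\frac{\tilde\lm}{\tilde U}.
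\ee
Then $\tilde x\to x$ and $\tilde U\to U$ uniformly on that neighbourhood. By Cauchy's estimates, $\tilde U$ as a function of $\tilde x$ converges to $U$ with all derivatives on the original interval. Also $\tilde\lm=e^{2\tilde x}\tilde U$ and $\tilde b\,dx=2e^{2\tilde x}d\tilde U$. Hence
\be\label{tl}
\frac{dz}{dx}=\tilde w\equiv-\frac{\tilde b\,z}{z-\tilde\lm}
\ee
is exactly Eq.~(\ref{loew}) for the new potential, with $x$ as a parameter. Denote its flow by $\tilde f^x$, so that $g=\tilde f^x\circ\Phi$. The argument based on Eq.~(\ref{im}) applies to it unchanged.

\medskip\noindent{\it Step 4. The two flows are conjugate inside $\Gamma$.}
For small $x$ and for $z$ in a thin collar around $\Gamma$, the function $\Psi=\tilde f^x\circ\Phi\circ(f^x)^{-1}$ is holomorphic in $(x,z)$ and satisfies
\be\label{psi}
\Psi_x={\cal F}[\Psi]\equiv-\frac{\tilde b\,\Psi}{\Psi-\tilde\lm}+\frac{b\,z\,\Psi_z}{z-\lm},
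\qquad
\gamma_j=\frac1{2\pi i}\oint_\Gamma\frac{\Psi\,dz}{(z-\lm)^{j+1}} .
\ee
In the operator $\cal F$ we regard $\tilde b$ and $\tilde\lm$ as computed from its argument through these integrals and Eq.~(\ref{rule}).

Suppose that $\hat\Psi$ is holomorphic near $\{0\}\times\Delta$ and equals $\Phi$ at $x=0$. For small $x$ it is univalent in $z$, and Cauchy's formula gives $\gamma_0=\hat\Psi(x,\lm)$ and $\gamma_1=\hat\Psi_z(x,\lm)$. The only possible singularity of ${\cal F}[\hat\Psi]$ in $\Delta$ is then a simple pole at $z=\lm$, with residue
\[
-\tilde b\gamma_0/\gamma_1+b\lm\gamma_1=0 .
\]
So ${\cal F}[\hat\Psi]$ is holomorphic on $\Delta$.

Now expand $\Psi=\sum_j x^j\Psi^{(j)}(z)$ on the collar. By Eq.~(\ref{psi}), $(j+1)\Psi^{(j+1)}$ is the coefficient of $x^j$ in ${\cal F}[\sum_{i\leq j}x^i\Psi^{(i)}]$. By induction from $\Psi^{(0)}=\Phi$, every coefficient extends holomorphically to $\Delta$. The series converges there by the maximum principle. Thus, for small $x$, $\Psi$ is univalent on $\Delta$ and maps solutions of Eq.~(\ref{loew}) to solutions of Eq.~(\ref{tl}).

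\medskip\noindent{\it Step 5. The new first integral is elementary.}
For small $x$ we have two first integrals of Eq.~(\ref{tl}): $I^0\circ\Psi^{-1}$ inside the curve $\Phi(\Gamma)$, and $R\circ(\tilde f^x)^{-1}$ outside it. By Eq.~(\ref{match}) they agree on a collar, and so they define a single function $I$ on the $z$ plane, multivalued in case (B).

At infinity $\tilde f^x(z)=z+O(1)$, so $I$ grows polynomially. In case (A) it is entire, and Liouville's theorem makes it a polynomial. In case (B) each of $Y(x,\cdot)$ and $\bar Y(x,\cdot)$ has exactly one zero in $\Delta$, which is simple. Let $z_\pm(x)$ be the images of these zeros under $\Psi$. Since $\beta+\bar\beta=1$, the difference
\[
I-\beta\ln(z-z_+)-\bar\beta\ln(z-z_-)
\]
is single-valued and entire, and is again a polynomial. This proves Eq.~(\ref{types}) for small $x$.

It remains to reach all of $X$. For small real $x\neq0$ the points $z_\pm$ are nonreal, because $Y$ has no real zero except the focus. They solve Eq.~(\ref{tl}), because $Y=0$ and $\bar Y=0$ are invariant curves. By Eq.~(\ref{im}) they extend analytically to $X$. For large $|z|$ the function $R\circ(\tilde f^x)^{-1}$, minus the logarithms in case (B), is analytic in $x$ on all of $X$. Its Laurent coefficients of negative order vanish for small $x$, and hence identically. So Eq.~(\ref{types}) holds on $X$. The identity $I_x+\tilde wI_z=0$ holds for large $|z|$ and is rational in $z$, so it holds everywhere.

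\medskip\noindent{\it Step 6. The scale factor and the potential.}
We now use $\tilde x$ as the variable and drop the tildes. For $x\neq0$ the identity $I_x=bzI_z/(z-\lm)$ forces $I_z$ to vanish at $z=\lm$. Thus
\be
I_z=\frac{(z-\lm)\,Q(x,z)}{\Pi(x,z)},
\ee
where $Q$ is a polynomial in $z$ of some degree $m$. Here $\Pi=1$ in case (A) and $\Pi=(z-z_+)(z-z_-)$ in case (B). Along a solution, $dI_z/dx=-w_zI_z$. Using $\lm_x=2\lm+b/2$, we find
\[
\frac{d}{dx}\ln\frac{e^xz^{3/2}I_z}{z-\lm}
=1+\frac{3w}{2z}-w_z-\frac{w-\lm_x}{z-\lm}
=\frac{z+\lm}{z-\lm}=\frac{d\ln a^3}{dx}.
\]
The general solution is therefore
\be\label{gen}
I(x,z)=C_1,\qquad \frac{e^x\,z^{3/2}\,Q(x,z)}{a^3\,\Pi(x,z)}=C_2,
\ee
with $\tau=-\int dx/p$. On the finitely many orbits with $Q=0$ the scale factor follows by a quadrature instead. The momenta conjugate to $\ln a$ and $x$ are proportional to $a^3h$ and $a^3p$, so $z^{1/2}=e^x(h-p)$ is linear in them. Hence $C_2$ is a polynomial integral of degree $2m+3$ in case (A), and a rational integral in case (B).

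Finally, the potential is fixed by finitely many equations with no derivatives in them. The roots $\zeta_1,\dots,\zeta_m$ of $Q$ move along solutions of Eq.~(\ref{loew}). These solutions exist on the whole interval: the nonreal ones by Eq.~(\ref{im}), and the real ones because the two real solutions starting on $\Phi(\Gamma)$ separate them from $\lm$. By uniqueness the roots remain simple and different from $0$ and $z_\pm$. Consequently
\be\label{fin}
\text{the leading coefficient of }P,\qquad I(x,0),\qquad I(x,\zeta_1),\dots,I(x,\zeta_m)
\ee
are all constant. These are $m+2$ elementary conditions on $m+3$ parameters, namely the coefficients of $P$ and, in case (B), $z_\pm$.

The conditions are independent for $x\neq0$. A first variation of $I$ that preserves them is $1/\Pi$ times a polynomial of degree at most $m+1$ vanishing at $0,\zeta_1,\dots,\zeta_m$, and so is a multiple of $zQ/\Pi$. They therefore define a curve. On it, $\lm$ is the remaining zero of $I_z$. Since $w_z(x,0)=2U_x/U$,
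\be\label{U}
U^2=\frac{\rm const}{I_z|_{z=0}},\qquad e^{2x}=\frac{\lm}{U}.
\ee
In case (A) the curve is algebraic, and so $U$ is an algebraic function of $e^{2x}$. This completes the proof.

\medskip
In practice the construction starts from the function $R$ of Eq.~(\ref{R}), together with $\beta$ in case (B). These data fix the constants (\ref{fin}), and the constants fix the curve. Eq.~(\ref{U}) then gives the potential in parametric form, and Eq.~(\ref{gen}) gives its solutions.

\section*{IV. Quantitative Results}

For the plateau model, Eq.~(\ref{sol2}) gives the exact number of e-folds between any two points of any solution,
\be
N_{1\to2}=\frac13\Big[\ln\frac{F\sqrt D}{\ell^2}-v^2\Big]_1^2 .
\ee
On the nonsingular solution $v^2=\lm-\theta$, so the number of e-folds left before the end of inflation is $N=\lm/3+O(\ln\lm)$. Eq.~(\ref{eps}) then gives $\epsilon\sim1/(12N^2)$, and Eq.~(\ref{shape}) gives $\eta\equiv3U_{xx}/(2U)\sim-1/N$.

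We have not solved the perturbation equations exactly. The usual lowest order formulas $n_s\simeq1+2\eta-6\epsilon$ and $r\simeq16\epsilon$ yield, at large $N$ and fixed $\kp$,
\be
n_s\simeq1-\frac2N,\qquad r\simeq\frac{4}{3N^2}.
\ee
These are the predictions of the Goncharov--Linde model and of the $\alpha$-attractors with $\alpha=1/9$ [22]. For $N=55$ they give $n_s\simeq0.964$ and $r\simeq4\times10^{-4}$. This agrees with the values $n_s=0.9649\pm0.0042$ and $r<0.036$ of [23], although later data combinations, summarized in [9], prefer a somewhat larger $n_s$. The scale $M$ is free to match the amplitude.

Other spectra are reached through section III. Case (B) applies, on every compact interval around the minimum, to the quadratic potential and to the Starobinsky potential, although the latter has no integral of degree three or less [11]. Solutions of Eq.~(\ref{sys}) depend continuously on the potential. Hence any finite stretch of the history of such a model, with any finite number of e-folds and oscillations, is reproduced to arbitrary accuracy by a model whose general solution is Eq.~(\ref{gen}).

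\section*{V. Conclusions and Discussion}

The potential (\ref{pot}) has the three properties sought in [7]: a regular inflationary solution, a smooth exit and a matter dominated limit. The regularity holds on the whole time axis, the matter dominated limit holds for every expanding solution, and all solutions are given by Eqs.~(\ref{sol1}) and (\ref{sol2}). Beyond this example, completely solvable potentials are dense among slopes and underdamped wells. The lists of [10--12] are thus a small part of a class that approximates every such shape.

The results have some limits. Cosmic time requires one quadrature. The solution of bounded curvature is still geodesically incomplete to the past, as [24] requires. The density theorem concerns compact field intervals and gives no bound on the degree needed for a given accuracy. Its approximations to a Minkowski well have a positive, though arbitrarily small, vacuum energy. Whether this energy can always be taken to be exactly zero, as it is in section II, remains open.

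\end{document}
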